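# Factoring subalgebras for $\mathfrak{so}_4$ and for direct sums of $\mathfrak{so}_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** All subalgebras of the loop algebra over $\mathfrak{so}_4$ that are complementary to the Taylor series are found. This solves a problem of Sokolov, who classified such subalgebras for $\mathfrak{so}_3$. Each of them comes from an irreducible curve with two marked points, or is a triangular extension of two $\mathfrak{so}_3$-subalgebras, or belongs to one of nine explicit families glued from two projective lines. The list is derived from a structure theorem for the direct sum of any number of copies of $\mathfrak{so}_3$. An application to hyperbolic systems of chiral type is given.

## 1. Introduction

A subalgebra $U$ of a loop algebra $\mathcal G((\lambda))$ is called *factoring* if
$$\mathcal G((\lambda))=\mathcal G[[\lambda]]\oplus U .$$
Such decompositions provide Lax pairs for spinning tops, Landau–Lifshitz equations and chiral models [1, Section 2.3], [3]. They are in bijection with normalized formal solutions of the generalized classical Yang–Baxter equation, with no skew-symmetry assumed [6].

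Sokolov classified the factoring subalgebras for $\mathfrak{so}_3$ in [2]. His survey [1, Section 2.3.1] presents this theorem and poses the case of $\mathfrak{so}_4$ as an open problem. A class of $\mathfrak{so}_4$-subalgebras and the related models were studied by Efimovskaya and Sokolov [4, 5].

For simple $\mathcal G$, Abedin [6], building on [8, 9], attached to $U$ a sheaf of Lie algebras on an irreducible curve of geometric genus at most one. Further examples and a partial classification under regularity assumptions are given in [7]. The algebra $\mathfrak{so}_4=\mathfrak{so}_3\oplus\mathfrak{so}_3$ is not simple. Its curves can therefore be reducible, and one has to find all ways of gluing their components.

We prove two theorems.

* Theorem 4.1 describes the factoring subalgebras for the sum of $n$ copies of $\mathfrak{so}_3$, for every $n$. They are built from explicit sheaves on curves of arithmetic genus zero and one. For $n\ge3$ the finite-dimensional gluing data are not reduced to normal forms.
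* Theorem 5.1 gives a complete explicit list for $\mathfrak{so}_4$.

The classification of [2] is not used in the proofs.

### 1.1. Basic notation

The ground field is $\mathbb C$. We write $\mathfrak s$ for $\mathfrak{so}_3\cong\mathfrak{sl}_2$ and $e,h,f$ for its standard basis. The automorphism $e\leftrightarrow f$, $h\mapsto-h$ is denoted by $\sigma$. The scalar product is normalized by
$$[a,[b,c]]=(a,c)\,b-(a,b)\,c. \tag{1}$$

For $\mathcal G=\mathfrak s^{n}$ put
$$K=\mathbb C((\lambda))^n,\quad K_+=\mathbb C[[\lambda]]^n,\quad L=\mathcal G((\lambda))=\mathfrak s\otimes K,\quad L_+=\mathcal G[[\lambda]].$$
The scalar product on $L$ takes values in $K$. Expressions such as $[V,V]$, $(V,V)$ and $RV$ denote linear spans. For $Y\subset\{1,\dots,n\}$, we denote by $L_Y$ the sum of the corresponding summands of $L$, and by $V_Y$ the projection of $V$ to $L_Y$.

The algebra $\mathfrak{osc}$ has a basis $v_0,v_+,v_-,c$, where $c$ is central, $[v_0,v_\pm]=\pm2v_\pm$ and $[v_+,v_-]=c$. We put $\mathfrak e(2)=\mathfrak{osc}/\langle c\rangle$ and $\mathfrak{aff}=\mathfrak e(2)/\langle v_-\rangle$.

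Two subalgebras are *equivalent* if they are related by a permutation of the summands together with the following transformations, applied in each summand separately:

* changes $\lambda\mapsto k_1\lambda+k_2\lambda^2+\cdots$ with $k_1\neq0$;
* automorphisms of $\mathfrak s[[\lambda]]$ over $\mathbb C[[\lambda]]$.

A smaller group is used in [1]. To obtain its classes, one keeps the ordering, the local parameters and the constant automorphisms of the summands as free data.

## 2. Multiplicands

**Definition 2.1.** For a subspace $V\subset K^m$ put $H^0(V)=V\cap K_+^m$ and $H^1(V)=K^m/(V+K_+^m)$. We call $V$ *Fredholm* if both spaces are finite-dimensional. A subalgebra $W\subset L$ is *almost factoring* if it is Fredholm and $H^1(W)=0$. A factoring subalgebra $U$ is *reducible* if $U_Y$ is factoring in $L_Y$ for some non-empty proper subset $Y$.

The first lemma is the standard Krichever correspondence (cf. [10]).

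**Lemma 2.1.** *Let $R\subset K$ be a Fredholm subalgebra with unity. Then $R$ is the ring of functions on a reduced projective curve $X$ that are regular outside $n$ smooth marked points, and every component of $X$ contains a marked point. Any Fredholm $R$-submodule $V\subset K^m$ defines a torsion-free sheaf of rank $m$ on $X$, with cohomology $H^0(V)$ and $H^1(V)$.*

*Proof.* Choose $z\in R$ with a pole in every summand. For large $k$ we have $V+z^kK_+^m=K^m$. Lift a basis of $z^{k+1}K_+^m/z^kK_+^m$ to $V$. The lifts form a basis of $K^m$ over $\mathbb C((1/z))$, and they generate a $\mathbb C[z]$-submodule of finite codimension in $V$. Hence $V$ is finite over $\mathbb C[z]$, and $V\otimes_{\mathbb C[z]}\mathbb C((1/z))=K^m$.

For $V=R$ this shows that the summands of $K$ are the completions at the places at infinity of the affine curve $\operatorname{Spec}R$. Adding these places gives $X$. The sheaf of $V$ is extended to them by $K_+^m$, and the complex $V\oplus K_+^m\to K^m$ computes its cohomology. ∎

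For an almost factoring subalgebra $W$, let $R_0$ be the algebra generated by $1$ and $(W,W)$, and put $\Delta=([W,W],W)$.

**Lemma 2.2.** *We have $\Delta W\subset[W,W]$ and $R_0[W,W]\subset[W,W]$. Let $R\subset K$ be any subalgebra such that*
$$R\supset R_0,\qquad R\,[W,W]\subset W. \tag{2}$$
*Then $R$ and $\widetilde W=RW$ are Fredholm, and*
$$[\widetilde W,\widetilde W]\subset W\subset\widetilde W,\qquad(\widetilde W,\widetilde W)\subset R.$$

*Proof.* The first claim is known for generic traceless matrices [11, Lemma 7]. It follows from the identities of vector algebra
$$2([a,b],c)\,d=-[[a,b],[c,d]]-[[b,c],[a,d]]-[[c,a],[b,d]],$$
$$(a,b)\,[c,d]=(a,[c,d])\,b-[a,[b,[c,d]]].$$

The elements of $W$ have arbitrary principal parts. So $(W,W)$ contains series with a pole of any order $\geq2$ in one summand and no pole in the others, and $\dim H^1(R)<\infty$.

Similarly, some $\delta\in\Delta$ has a pole in every summand. Then $\delta\widetilde W\subset R[W,W]\subset W$, so $\widetilde W$ is Fredholm. Multiplication by an element of $W$ with a simple pole in every summand embeds $H^0(R)$ into the finite-dimensional space $\widetilde W\cap\lambda^{-1}L_+$. The remaining inclusions follow from (2) by $R$-bilinearity. ∎

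Every linear functional on $K/K_+$ has the form $\theta(r)=\sum_i\operatorname{res}\omega_ir_i$ with $\omega\in K_+$.

**Lemma 2.3.** *Suppose that $H^1(R_0)\ne0$. Choose $\theta\neq0$ vanishing on $R_0$, and let $Y=\{i:\omega_i\neq0\}$. Then $(R_0W)_Y=W_Y$, and this subalgebra is factoring in $L_Y$.*

*Proof.* The form $\theta((a,b))$ is non-degenerate on $L_Y$. The subspaces $(R_0W)_Y$ and $(L_+)_Y$ are isotropic and span $L_Y$, so their intersection is zero. Since $W_Y$ and $(L_+)_Y$ already span $L_Y$, we get $(R_0W)_Y=W_Y$. ∎

**Proposition 2.1.** *For an irreducible factoring subalgebra $U$, one of the following holds.*

(a) *There is an algebra $R$ that satisfies (2) for $W=U$ and has $H^1(R)=0$.*

(b) *$U$ comes from a vector bundle of Lie algebras, with all fibres isomorphic to $\mathfrak s$, on a connected Gorenstein curve with trivial dualizing sheaf.*

*Proof.* If $H^1(R_0)=0$, take $R=R_0$. Otherwise Lemma 2.3 and irreducibility give $R_0U=U$ and $\omega_i\ne0$ for all $i$.

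We take orthogonal complements with respect to $\theta$, both in $K$ and in $L$. A subspace $V$ with $\dim H^0(V)<\infty$ is discrete, and so $V^{\perp\perp}=V$.

Since $L=U\oplus L_+$ and both summands are isotropic, $U^\perp=U$. Each $\omega_i$ is invertible in $\mathbb C[[\lambda]]$. Indeed, otherwise an element of $U$ with a simple pole in the $i$-th summand only would be orthogonal to all of $L$. Thus $K_+^\perp=K_+$.

Let $R=\{r\in K:rU\subset U\}$ be the algebra of multiplicands. It is Fredholm by Lemma 2.2. The finite-dimensional algebra $H^0(R)$ is spanned by idempotents, and a non-trivial idempotent would make $U$ reducible. So $H^0(R)=\mathbb C$.

The space $I=(U,U)$ is an ideal of $R$, and $U^\perp=U$ gives $R=I^\perp$. Therefore
$$R^\perp=I,\qquad H^1(R)^*=I\cap K_+\subset\mathbb C\cdot1 .$$
If $I\neq R$, we are in case (a). Suppose that $I=R$. Then $R^\perp=R$, which means that $\omega\,d\lambda$ generates the dualizing sheaf of the connected curve $X$.

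The space $\Delta$ is also an ideal of $R$. If $\Delta=R$, then at each point some $a,b,c\in U$ have an invertible triple product. By Cramer's rule they form a local basis, and the fibre is $\mathfrak s$. This is case (b).

Finally, let $\Delta$ lie in a maximal ideal $\mathfrak m$. Following an idea of Bass [12], we enlarge $R$ to $R'=\mathfrak m^\perp$. We have $\mathfrak m\subset R'\mathfrak m\subset R^\perp=R$, so $R'\mathfrak m$ equals $R$ or $\mathfrak m$.

Assume that $R'\mathfrak m=R$. Then $R_{\mathfrak m}$ is a discrete valuation ring, and $U_{\mathfrak m}$ is free. The equalities $U^\perp=U$ and $R^\perp=R$ identify $U$ with $\operatorname{Hom}_R(U,R)$. So the Gram determinant of a local basis is invertible. But it is the square of a triple product, which lies in $\mathfrak mR_{\mathfrak m}$. This is a contradiction.

Hence $R'\mathfrak m=\mathfrak m$. It follows that $\theta(R'R'\mathfrak m)=0$, so $R'$ is an algebra. From $\theta(R'\Delta)=0$ we get $R'[U,U]\subset U^\perp=U$. Moreover, $H^1(R')^*=\mathfrak m\cap K_+=0$. Thus $R'$ satisfies (a). ∎

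## 3. Algebras on the projective line

**Definition 3.1.** A *conic algebra* is a rank three vector bundle on $\mathbb P^1$ with $H^1=0$, equipped with an $\mathcal O$-bilinear Lie bracket whose generic fibre is simple.

We place a point with simple fibre at $x=\infty$ and put $\lambda=1/x$. The sections over the affine line then form an almost factoring subalgebra $W\subset\mathfrak s((\lambda))$, which we identify with the conic algebra.

In a $\mathbb C[x]$-basis the bracket is $[a,b]=q\,(a\times b)$. The matrix $q(x)$ is symmetric because the algebra is unimodular. The scalar product is given by the adjugate of $q$. At points where $q$ has rank $3,2,1,0$, the fibre is respectively $\mathfrak s$, $\mathfrak e(2)$, the Heisenberg algebra, and abelian.

**Example 3.1** (pencils). Take the bundle $\mathcal O(-1)^3$ and $q=q_0+xq_1$, where $q_0,q_1$ are constant symmetric matrices and $\det q_1\neq0$. Here $H^0=0$.

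**Example 3.2.** Each algebra in the table is the $\mathbb C[x]$-span of $v_+,v_0,v_-$, where
$$[v_0,v_\pm]=\pm2v_\pm,\qquad[v_+,v_-]=g(x)\,v_0 .$$

| $W$ | $v_+$ | $v_0$ | $v_-$ | $g$ | $H^0(W)$ |
|---|---|---|---|---|---|
| $M$ | $e$ | $h$ | $f$ | $1$ | $\mathfrak s$ |
| $M'$ | $x^{-1}e$ | $h$ | $xf$ | $1$ | $\langle v_+,xv_+,v_0\rangle$ |
| $B$ | $e$ | $h$ | $xf$ | $x$ | $\langle v_+,v_0\rangle$ |
| $T_\nu$ | $xe$ | $h$ | $(x-\nu)f$ | $x(x-\nu)$ | $\langle v_0\rangle$ |
| $J$ | $\frac12(e-xh-x^2f)$ | $x^{-1}e+xf$ | $\frac12(-e-xh+x^2f)$ | $x^2$ | $\langle v_+-v_-+xv_0\rangle$ |

We add a sixth algebra $N=[B,B]$, spanned over $\mathbb C[x]$ by $e,xh,xf$. For both $J$ and $N$ the space $H^0$ equals $\langle e\rangle$.

Elements are written as $w=w_+v_++w_0v_0+w_-v_-$, using the basis of $B$ in the case of $N$. For $M$ and $M'$ we also put $\widehat w=w_+e+w_0h+w_-f$.

For each of $T_\nu$, $J$, $N$ the quotient $W/[W,W]$ is two-dimensional. A basis $\alpha,\beta$ of characters is defined by
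$$T_\nu:\ w_0\equiv\alpha+\beta x \pmod g,\qquad J:\ w_0\equiv\beta+\alpha x\pmod g,\qquad N:\ \alpha=w_+(0),\ \beta=w_-(0).$$
In each case $\beta$ vanishes on $H^0(W)$ and $\alpha$ does not.

**Proposition 3.1.** *Up to a shift of $x$, every conic algebra is isomorphic to a pencil or to one of $M,M',B,T_\nu,J,N$.*

*Proof.* Let the bundle be $\bigoplus\mathcal O(a_i)$, where $a_1\ge a_2\ge a_3\ge-1$, and put $a=\sum a_i$. Then $\deg q_{kl}\le a_k+a_l-a$. Since the fibre at infinity is simple, $\deg\det q=-a$, and so $a\le0$.

The types $(1,-1,-1)$ and $(2,-1,-1)$ are impossible, because the lower right $2\times2$ block of $q$ would vanish. The type $(-1,-1,-1)$ is a pencil.

An automorphism $S$ of the bundle has $\deg S_{kl}\le a_k-a_l$ and replaces $q$ by $SqS^t/\det S$. We complete squares in the four remaining types.

* $(0,0,0)$. The matrix $q$ is constant and non-degenerate.
* $(1,0,-1)$. Here $q_{23}=q_{33}=0$, and $q_{13},q_{22}$ are non-zero constants. Using them, we remove $q_{12}$ and $q_{11}$.
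* $(0,0,-1)$. Here $q_{33}=0$, and the constant vector $(q_{13},q_{23})$ can be made $(1,0)$. We remove $q_{11}$ and $q_{12}$. After a shift, $q_{22}$ is proportional to $x$.
* $(0,-1,-1)$. The lower right block is constant and non-zero. If it has rank two, we remove $q_{12},q_{13}$, and after a shift $q_{11}$ is proportional to $x(x-\nu)$. If it has rank one, we make $q_{23}=q_{33}=0$ and remove $q_{12}$. After a shift $q_{13}$ is proportional to $x$, and $q_{11}$ can be reduced modulo $x$ to a constant, which may be non-zero or zero.

The remaining non-zero constants are normalized by a constant $S$. The resulting forms are those of $M,M',B,T_\nu,J,N$, in this order. For $J$ one uses the basis $e,\ xh,\ x^{-1}e+xf$. ∎

**Corollary 3.1.** *An almost factoring subalgebra $W\subset\mathfrak s((\lambda))$ with $H^0(W)\neq0$ is equivalent to one of $M,M',B,T_\nu,J,N$.*

*Proof.* By Lemma 2.3, $H^1(R_0)=0$. So the curve is $\mathbb P^1$, and $\widetilde W=R_0W$ is a conic algebra other than a pencil. We have $[\widetilde W,\widetilde W]\subset W$ and
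$$\dim\widetilde W/W=\dim H^0(\widetilde W)-\dim H^0(W).$$
The algebras $M$ and $M'$ are perfect, and $[B,B]=N$ has codimension one in $B$. In the other cases $\dim H^0(\widetilde W)=1$, which forces $W=\widetilde W$. ∎

## 4. Factoring subalgebras for $\mathcal G=\mathfrak{so}_3\oplus\dots\oplus\mathfrak{so}_3$

Consider a sheaf of Lie algebras on a curve. Mark $n$ smooth points with fibre $\mathfrak s$, at least one on each component, and identify the completed stalks there with $\mathfrak s[[\lambda]]$. The sections regular outside the marked points form a subalgebra of $L$, defined up to equivalence.

**Example 4.1** (genus one). We use three kinds of sheaves.

(i) The curve is smooth and elliptic. The sheaf consists of the traceless endomorphisms of a stable rank two bundle of odd degree.

(ii) The curve is a cycle of $r\ge1$ lines, each carrying $M$ or $M'$. At each node the two fibres are identified.

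(iii) The curve consists of $r\geq1$ lines through an elliptic $r$-fold point. Its local functions are the tuples $(f_j(x_j))$ with $f_1(0)=\dots=f_r(0)$ and $\sum f_j'(0)=0$. Each line carries $M$ or $M'$. The sections $(w_j)$ satisfy
$$\gamma_1\widehat w_1(0)=\dots=\gamma_r\widehat w_r(0)=:v,\qquad\sum_j\gamma_j\widehat w_j'(0)=[\xi,v],$$
where $\gamma_j\in\operatorname{Aut}\mathfrak s$ and $\xi\in\mathfrak s$ are fixed.

The sheaf (i) has no cohomology [13]. In (ii) and (iii) we take the gluings provided by the next lemma, so that all these subalgebras are factoring. The use of such sheaves for skew-symmetric $r$-matrices goes back to [14, 15].

**Lemma 4.1.** *Let $k$ be the number of lines carrying $M'$. A gluing with $H^0=H^1=0$ exists in (ii) if and only if $k$ is odd, and in (iii) if and only if $k\in\{1,3\}$. It is unique up to automorphisms of the sheaves on the lines.*

*Proof.* The gluing imposes $3r$ conditions on a $3r$-dimensional space of global sections. It is therefore enough to compute $H^0$ for a generic gluing. Global sections of $M$ are constant. Those of $M'$ are $\widehat w=(a+bx)e+th$, with values in the Borel subalgebra $\langle e,h\rangle$.

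Consider (ii). If $k=0$, the monodromy has a fixed vector. Let $k\geq1$. Between two consecutive lines carrying $M'$, the value of a section lies in the intersection of two generic Borel subalgebras. This is a Cartan subalgebra, on which the two coordinates $t$ are opposite. Hence a section is determined by one number $t$, subject to $t=(-1)^kt$.

Consider (iii). The vector $v$ lies in $k$ generic Borel subalgebras, and $[\xi,v]$ is a sum of elements of their nilradicals.

* For $k=0$, one can take $v=\xi$.
* For $k=1$, there is no non-zero section when $\gamma_j=1$ and $\xi=f$.
* For $k=2$, any $v$ in the common Cartan subalgebra gives a section.
* For $k\ge3$, we have $v=0$. The $k$ nilradicals are linearly independent only if $k=3$.

The gluings form a homogeneous space of a connected algebraic group, and its tangent space is the space of the $3r$ conditions. If $H^1=0$, the global sections on the lines map onto this tangent space, so the orbit of the gluing under automorphisms is open. The locus $H^1=0$ is connected, and hence it is one orbit. ∎

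**Example 4.2** (genus zero). Let $X$ be a possibly disconnected union of lines without cycles, in which lines meet like coordinate axes. If $X$ is one line, put any conic algebra on it. Otherwise put one of the six algebras of Example 3.2 on each line.

At each point $p$ where $k\geq2$ lines meet, choose a subalgebra $Q_p$ in the sum of the $k$ fibres. It must project onto every fibre and be of one of three kinds.

1. All fibres are $\mathfrak s$, and $Q_p$ identifies them.
2. All fibres are $\mathfrak e(2)$. Up to their automorphisms,
$$Q_p=\langle(v_0,\dots,v_0)\rangle\oplus S_+\oplus S_-,$$
where $S_\pm$ are subspaces of $\langle v_\pm\rangle^k$.
3. All fibres are Heisenberg algebras, and $Q_p$ is otherwise arbitrary.

Let $\widetilde U$ consist of the sections whose values at each $p$ lie in $Q_p$. Assume that
$$H^1(\widetilde U)=0,\qquad[\widetilde U,\widetilde U]\cap L_+=0.$$
These are conditions of finite-dimensional linear algebra, since both spaces have finite codimension in the sum of the conic algebras. Then any subspace $U$ such that
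$$[\widetilde U,\widetilde U]\subset U,\qquad\widetilde U=U\oplus H^0(\widetilde U)\tag{3}$$
is a factoring subalgebra.

**Example 4.3** (triangular extension). Split the indices into two sets $Y$ and $Z$, and take factoring subalgebras $U_1\subset L_Y$ and $U_2\subset L_Z$. The normalizer of $U_2$ in $(L_+)_Z$ is finite-dimensional, since it acts faithfully on $U_2\cap\lambda^{-1}L_+$. For any homomorphism $\varphi$ from $U_1$ to this normalizer,
$$U=\{(w,\ \varphi(w)+u):\ w\in U_1,\ u\in U_2\}$$
is a factoring subalgebra.

**Theorem 4.1.** *Every irreducible factoring subalgebra for $\mathcal G=\mathfrak{so}_3^{\,n}$ is equivalent to one from Example 4.1 or 4.2. Every factoring subalgebra is obtained from irreducible ones by at most $n-1$ triangular extensions.*

*Proof.* Suppose that $U_1=U_Y$ is factoring, and let $Z$ be the complement of $Y$. An element of $U$ without poles in $Y$ has zero $Y$-component. Hence $U_2=U\cap L_Z$ is factoring, and $U$ has the form of Example 4.3 with a linear map $\varphi:U_1\to(L_+)_Z$. Closure under the bracket means exactly that $\varphi$ is a homomorphism into the normalizer. Induction on $n$ proves the second statement.

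Now let $U$ be irreducible, and apply Proposition 2.1.

*Case (b).* The curve has arithmetic genus one. It has no disconnecting node, because a generator of the dualizing sheaf has non-zero residues at every node. By Smyth [16, Sections 2 and 3.1], a connected reduced Gorenstein curve of genus one without disconnecting nodes is one of the curves in Example 4.1.

On a smooth curve, Tsen's theorem shows that our bundle consists of the traceless endomorphisms of a rank two bundle. That bundle is simple because $H^0=0$. By Atiyah [13], it is stable of odd degree.

On a singular curve, the pull-back to each line has $H^1=0$ and only simple fibres. By Proposition 3.1 it is $M$ or $M'$. Over the completed local ring $\widehat{\mathcal O}$ of a singular point, $q$ can be reduced to the unit matrix, so the stalk is $\mathfrak s\otimes\widehat{\mathcal O}$. Comparing this trivialization with those on the branches gives the gluing (ii) or (iii).

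*Case (a).* Put $\widetilde U=RU$. Lemma 2.2 gives (3). Since $H^1(\mathcal O_X)=0$, the curve coincides with its seminormalization, has rational components and has no cycles. So it is a curve from Example 4.2.

The image of $\widetilde U$ on each line is a conic algebra. If there are several lines, none of these algebras is a pencil, since otherwise $U$ would be reducible.

At a singular point $p$, the maximal ideal is the direct sum of the maximal ideals of the branches. Hence the stalk contains all tuples that vanish at $p$. It is therefore determined by a subalgebra $Q_p$ of the sum of the fibres, and $Q_p$ projects onto each fibre.

Since $(\widetilde U,\widetilde U)\subset R$, the scalar products of all the fibres pull back to the same form on $Q_p$. This form has rank $3$, $1$ or $0$.

* In rank $3$, the kernel of every projection is the radical of the form. So all projections are bijective, which is the first kind.
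* In rank $1$, all fibres are $\mathfrak e(2)$. After applying their automorphisms we may assume that $(v_0,\dots,v_0)\in Q_p$. The radical is a complement to this element and splits into its two eigenspaces. This is the second kind.
* In rank $0$, all fibres are Heisenberg algebras, because the six algebras have no abelian fibres. ∎

**Corollary 4.1.** *If the curve in Theorem 4.1 is irreducible, then $U$ is given by one of the following.*

(E) *The sheaf (i) on a smooth elliptic curve; or $M'$ with the nodal gluing $\widehat w(1)=\sigma\widehat w(0)$; or $M'$ with the cuspidal gluing $\widehat w'(0)=[f,\widehat w(0)]$.*

(P) *A pencil.*

(K) *The hyperplane $\alpha=\kappa\beta$ in $T_\nu$, $J$ or $N$, where $\kappa\in\mathbb C$.*

*Proof.* The two gluings in (E) have $H^0=0$, so they represent the unique classes of Lemma 4.1 for $r=1$. In genus zero, (3) excludes $M,M',B$, because their commutants meet $H^0$. The other conic algebras give (P) and (K). ∎

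For $n=1$ this is another form of Sokolov's classification [2].

## 5. Factoring subalgebras for $\mathcal G=\mathfrak{so}_4$

Now $n=2$. We write the elements of $L$ as pairs $(w,u)$, with $\lambda=1/x$ in the first summand and $\lambda=1/y$ in the second.

**Example 5.1** (one curve). Take (E), (P) or (K) and mark two distinct smooth points with simple fibres.

**Example 5.2** (triangular extensions). Let $U_1$ be a factoring subalgebra for $\mathfrak{so}_3$. Take either its direct sum with another such subalgebra, or
$$U=\{(w,u)\in U_1\oplus\overline W:\ \varphi(w)=\bar\pi(u)\}.$$
Here $\varphi:U_1\to Q$ is any surjective homomorphism, and the other data are as follows.

| $\overline W$ | $Q$ | $\bar\pi(u)$ |
|---|---|---|
| $T_\mu,\ J,\ N$ | $\mathbb C$ | $\alpha(u)-\kappa\beta(u)$ |
| $B$ | $\mathfrak{aff}$ | $u_0(0)v_0+u_+(0)v_+$ |
| $M$ | $\mathfrak s$ | $u(0)$ |

All possible $\varphi$ are listed in Remark 5.1.

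**Example 5.3** (two lines). Let $U\subset W\oplus\overline W$ be defined by one row of the following table. Coordinates written without an argument are evaluated at $0$.

| No. | $W$ | $\overline W$ | $Q$ | Conditions |
|---|---|---|---|---|
| 1 | $T_\nu,J,N$ | $T_\mu,J,N$ | $\mathbb C^2$ | $\alpha(w)=\kappa_{11}\beta(w)+\kappa_{12}\beta(u)$, $\ \alpha(u)=\kappa_{21}\beta(w)+\kappa_{22}\beta(u)$; $\ \kappa_{12}\kappa_{21}\ne0$ |
| 2 | $T_\nu$ | $T_\mu,J$ | $\mathfrak{aff}$ | $w_0=u_0$, $\ w_+=u_++u_0$ |
| 3 | $B$ | $T_\mu,J$ | $\mathfrak e(2)$ | $w_0=u_0$, $\ w_+=u_+$, $\ w_-=u_-+u_0$ |
| 4 | $B$ | $T_\mu\ (\mu\ne1),J,N$ | $\mathfrak s$ | $w(1)=\exp(\operatorname{ad}f)\,u(1)$ |
| 5 | $B$ | $B$ | $\mathfrak s\oplus\mathbb C$ | $w(1)=\sigma u(1)$, $\ w_0=\kappa u_0$; $\ \kappa\neq0,-1$ |
| 6 | $B$ | $B$ | $\mathfrak{osc}$ | $w_0=-u_0$, $\ w_\pm=u_\mp$, $\ w_0'=-u_0'+\kappa u_0$; $\ \kappa\ne0$ |
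| 7 | $B$ | $B$ | $\mathfrak{osc}$ | $w_0=u_0$, $\ w_+=u_+$, $\ w_-=u_-+2u_0$, $\ w_0'=u_0'-u_++\kappa u_0$ |
| 8 | $M$ | $M'$ | $\mathfrak s\oplus\mathfrak s$ | $w(0)=\widehat u(0)$, $\ w(1)=\sigma\widehat u(1)$ |
| 9 | $M$ | $M'$ | $\mathfrak s\otimes\mathbb C[\varepsilon]/(\varepsilon^2)$ | $w(0)=\widehat u(0)$, $\ w'(0)+\widehat u'(0)=[f,w(0)]$ |

Row 8 corresponds to the simple bundles on two lines considered by Polishchuk [14].

In Examples 5.2 and 5.3 the conditions have the form
$$\pi(w)=\bar\pi(u),\tag{4}$$
where $\pi:W\to Q$ and $\bar\pi:\overline W\to Q$ are surjective homomorphisms. So they define subalgebras. Put $H=H^0(W)$ and $\overline H=H^0(\overline W)$. The subalgebra (4) is factoring if and only if
$$(\pi,-\bar\pi):\ H\oplus\overline H\to Q\quad\text{is bijective.}\tag{5}$$

This is checked by substitution. For instance, take $w=av_++bv_0$ and $u=\bar av_++\bar bv_0$ in row 7. The conditions become $b=\bar b$, $a=\bar a$, $0=2\bar b$, $0=-\bar a+\kappa\bar b$, and they have only the zero solution. The other rows are checked in the same way.

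Two lemmas are needed to prove completeness.

**Lemma 5.1.**

(i) *Let $W$ be a Lie algebra over a commutative $\mathbb C$-algebra $R$. Any homomorphism of $W$ onto $\mathfrak s$, $\mathfrak e(2)$ or $\mathfrak{aff}$ factors through a fibre $W/\mathfrak mW$.*

(ii) *The finite-dimensional quotients of $M$ and $M'$ are the algebras $\mathfrak s\otimes\mathbb C[x]/(P)$, where $P\neq0$ is a polynomial.*

(iii) *The quotients of $B$ of dimensions $2$, $3$, $4$ are the following:*

* *the fibre $\mathfrak e(2)$ at $0$ and its two quotients isomorphic to $\mathfrak{aff}$;*
* *the fibre $\mathfrak s$ at a point $x_0\ne0$ and its direct sum with $B/N=\mathbb C$;*
* *the algebra $\mathfrak{osc}$, with $\pi(w)=w_0(0)v_0+w_+(0)v_++w_-(0)v_-+w_0'(0)\,c$.*

*Proof.* (i) If $\pi(w)=0$ and $r\in R$, then $[\pi(rw),\pi(a)]=[\pi(w),\pi(ra)]=0$ for all $a$. The three algebras have no centre, so $\ker\pi$ is an $R$-submodule.

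Thus $R$ acts on the quotient by operators that commute with the adjoint action. For $\mathfrak s$ these are scalars by Schur's lemma. In the other two cases such an operator preserves the eigenlines of $\operatorname{ad}v_0$, and the relations $[v_0,v_\pm]=\pm2v_\pm$ force its eigenvalues to coincide.

(ii) Both algebras are isomorphic to $\mathfrak s\otimes\mathbb C[x]$, whose ideals are $\mathfrak s\otimes(P)$.

(iii) A non-solvable algebra of dimension at most four is $\mathfrak s$ or $\mathfrak s\oplus\mathbb C$. Here (i) and the equality $[B,B]=N$ give the result.

If the quotient is solvable, then $\ker\pi\subset N$, and $\pi(N)$ is nilpotent of codimension one. The algebra $N$ is generated by $v_+$ and $v_-$, which have different weights. So $\pi(N)$ is spanned by the image of one generator, or is abelian of dimension two, or is the Heisenberg algebra. In the last two cases the kernels are $[N,N]$ and $[N,[N,N]]$. ∎

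**Lemma 5.2.** *Let $W,\overline W$ be from Example 3.2, and fix $\pi$ and $\bar\pi$. Let $\gamma$ run over one coset of the inner automorphism group in $\operatorname{Aut}Q$. All $\gamma$ for which $\pi(H)+\gamma\bar\pi(\overline H)$ spans $Q$ modulo its centre define equivalent subalgebras $\pi(w)=\gamma\bar\pi(u)$.*

*Proof.* For $a\in H$ the product $(a,a)$ is constant. By (1), $\exp(\operatorname{ad}a)$ is then a polynomial in $\operatorname{ad}a$ with constant coefficients. So it is an equivalence that preserves $W$ and $\ker\pi$. The same holds for $\overline H$.

These equivalences act on the coset from the left and from the right. The spanning condition says that the orbit of $\gamma$ is open. The set where this condition holds is the complement of an analytic subset in a connected complex manifold. It is therefore connected, and so consists of at most one orbit. ∎

**Theorem 5.1.** *A subalgebra of $\mathfrak{so}_4((\lambda))$ is factoring if and only if it is equivalent to one from Examples 5.1–5.3.*

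*Proof.* It remains to prove necessity. If $U$ is irreducible and its curve is irreducible, Corollary 4.1 gives Example 5.1.

Otherwise both projections $W,\overline W$ of $U$ are almost factoring. For reducible $U$ this follows from Example 4.3. For a curve with two components it follows because each projection lies in a conic algebra. By Goursat's lemma, $U$ has the form (4), and (5) holds.

Put $d=\dim H$ and $\bar d=\dim\overline H$, so that $\dim Q=d+\bar d$. By Corollary 3.1, each projection is either factoring or one of the six algebras of Example 3.2.

*The case $d\bar d=0$.* We may assume that $d=0$, so $\bar\pi$ maps $\overline H$ isomorphically onto $Q$.

* If $\bar d=0$, we get a direct sum.
* If $\bar d=1$, then $\bar\pi$ is proportional to $\alpha-\kappa\beta$.
* If $\bar d=2$, only one of the two quotient maps $B\to\mathfrak{aff}$ is injective on $\overline H$.
* If $\bar d=3$, then $Q$ is perfect by Lemma 5.1(ii). So $\overline W=M$, and $\bar\pi$ is evaluation at a point, which we shift to $0$.

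This is Example 5.2.

From now on we assume that $d\ge\bar d\ge1$. We use three kinds of equivalences.

* The involution $\iota:\ v_0\mapsto-v_0,\ v_\pm\mapsto v_\mp$ of $T_\nu$ and of $J$ extends to an automorphism of $\mathfrak s[[\lambda]]$.
* A shift of $x$, followed by $\sigma$, moves the root $\nu$ of $g$ to $0$ and turns $T_\nu$ into $T_{-\nu}$.
* A scaling of $x$ preserves $B$ and $N$, rescales $\nu$ in $T_\nu$, and preserves $J$ up to a constant diagonal conjugation. On the quotients of $B$ at $0$ it rescales $v_-$ and $c$ by a common factor.

*The case $d=\bar d=1$.* If $Q$ is abelian, then $U$ is the preimage of the graph of an isomorphism $W/[W,W]\to\overline W/[\overline W,\overline W]$. Condition (5) gives row 1.

If $Q=\mathfrak{aff}$, both maps factor through fibres $\mathfrak e(2)$ by Lemma 5.1(i). This excludes $N$. We move both points to $0$ and use $\iota$ to make both maps kill $v_-$. The image of $H^0(J)$ is $\langle v_+\rangle$, so (5) excludes the pair $(J,J)$. All automorphisms of $\mathfrak{aff}$ are inner, and Lemma 5.2 gives row 2.

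*The case $d=2$, $\bar d=1$.* Here $W=B$, and $Q$ is $\mathfrak e(2)$ or $\mathfrak s$. Both maps are evaluations at points.

Modulo inner automorphisms, $\operatorname{Aut}\mathfrak e(2)$ is generated by $\iota$ and the scalings of $v_-$. These are absorbed by equivalences of $\overline W$ and of $B$, respectively, and we get row 3. For $Q=\mathfrak s$ we scale both points to $1$. All automorphisms of $\mathfrak s$ are inner, and we get row 4.

*The case $d=\bar d=2$.* Both algebras are $B$, and $Q$ is $\mathfrak s\oplus\mathbb C$ or $\mathfrak{osc}$.

For $\mathfrak s\oplus\mathbb C$ we scale both points to $1$. The outer automorphisms are the scalings of the centre, and they give row 5 with $\kappa\neq0$.

An automorphism of $\mathfrak{osc}$ can be composed with an inner one so that $v_0\mapsto\pm v_0+\kappa c$. It then preserves or interchanges the eigenlines $\langle v_\pm\rangle$. The two scale factors are removed by $\exp(t\operatorname{ad}v_0)$ and by a scaling of $x$. The remaining classes are represented by
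$$v_0\mapsto-v_0+\kappa c,\qquad v_\pm\mapsto v_\mp,\qquad c\mapsto-c,$$
and by
$$v_0\mapsto v_0+2v_-+\kappa c,\qquad v_+\mapsto v_+-c,\qquad v_-\mapsto v_-,\qquad c\mapsto c.$$
They give rows 6 and 7.

The spanning condition of Lemma 5.2 holds for all these representatives. This includes $\kappa=-1$ in row 5 and $\kappa=0$ in row 6. For those two values the subalgebra contains the Taylor series $(h,-h)$, so the corresponding classes contain no factoring subalgebra.

*The case $d=3$.* By Lemma 5.1(ii), $\dim Q$ is divisible by three. So $\bar d=3$ and $Q=\mathfrak s\otimes\mathbb C[x]/(P)$ with $\deg P=2$. The isomorphism between the two quotients identifies their rings of scalars, which are their centroids. Hence $U$ is given by Example 4.1(ii) or (iii) with $r=2$. By Lemma 4.1 exactly one line carries $M'$, and the gluing is unique. After affine changes of $x$ and $y$ we obtain rows 8 and 9. ∎

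Different rows of Example 5.3 give inequivalent subalgebras. Indeed, $Q$ is an invariant, and rows 6 and 7 differ in whether the images of $H$ and $\overline H$ in $\mathfrak e(2)$ share the line $\langle v_+\rangle$. Within one family, different values of the parameters may give equivalent subalgebras.

**Remark 5.1.** By Corollary 4.1 and Lemma 5.1(i), the surjections $\varphi$ in Example 5.2 are the following, up to automorphisms of $Q$.

* In case (E) the algebra $U_1$ is perfect. Only $Q=\mathfrak s$ occurs, and $\varphi$ is evaluation at any non-marked point.
* In case (P) the characters are the linear functionals on the three-dimensional space $\mathbb C^3[x]/q\,\mathbb C^3[x]$. The maps onto $\mathfrak s$ are evaluations at points where $\det q\ne0$. Each point where $q$ has rank two gives two maps onto $\mathfrak{aff}$.
* In case (K) a hyperplane in $N$ is a $\mathbb C[x]$-module, hence a pencil. For $W=T_\nu$ or $J$ we have $U_1=\langle\eta v_0\rangle+[W,W]$, where $\eta=x+\kappa$ or $\eta=1+\kappa x$, respectively. If $\eta$ and $g$ have a common root, this is again a pencil.

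  Otherwise $U_1$ is a module over $\mathbb C+g\,\mathbb C[x]$, and $[U_1,U_1]=[W,W]$. The characters are the multiples of $\beta$. The maps onto $\mathfrak s$ are evaluations at points where $g\neq0$. The fibre at the singular point is the semidirect sum of $\langle\eta v_0\rangle$ and the abelian ideal $\mathbb C[x]/(g)\otimes\langle v_+,v_-\rangle$. The maps onto $\mathfrak{aff}$ correspond to the $\operatorname{ad}(\eta v_0)$-invariant hyperplanes in this ideal.

## 6. Hyperbolic models of chiral type

We recall the construction of [4, 5]. Let $U$ be a factoring subalgebra for $\mathfrak{so}_4$. Denote by $E(\mathbf u)$ and $\overline E(\mathbf v)$ its elements with principal parts $(\mathbf u/\lambda,0)$ and $(0,\mathbf v/\lambda)$. Let $A\mathbf v$ be the constant term of the first component of $\overline E(\mathbf v)$, and $\bar A\mathbf u$ that of the second component of $E(\mathbf u)$.

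Comparing principal parts gives
$$[E(\mathbf u),\overline E(\mathbf v)]=E([\mathbf u,A\mathbf v])+\overline E([\bar A\mathbf u,\mathbf v]).$$
So the equation $E(\mathbf u)_\xi-\overline E(\mathbf v)_\eta+[E(\mathbf u),\overline E(\mathbf v)]=0$ is a Lax representation for the system
$$\mathbf u_\xi=A\mathbf v\times\mathbf u,\qquad\mathbf v_\eta=\bar A\mathbf u\times\mathbf v.\tag{6}$$

Theorem 5.1 supplies all Lax representations of this kind. The matrices $A$ and $\bar A$ need not be diagonal.

**Corollary 6.1.** *If $A$ and $\bar A$ are both invertible, then $U$ is equivalent to a subalgebra from Example 5.1.*

*Proof.* The ranks of $A$ and $\bar A$ are preserved by equivalence, up to their order. In Examples 5.2 and 5.3 the first component of $\overline E(\mathbf v)$ lies in $H$. If $A$ is invertible, evaluation at $\lambda=0$ maps $H$ onto $\mathfrak s$, and this forces $W=M$. In the same way, invertibility of $\bar A$ forces $\overline W=M$. The pair $(M,M)$ occurs in neither example. ∎

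### Resume

The factoring subalgebras for $\mathfrak{so}_4$ are exhausted by Examples 5.1–5.3. Those that give systems (6) with invertible matrices come from the three classes (E), (P), (K) on an irreducible curve.

**Open problem.** For $n\ge3$, reduce the gluing data and the homomorphisms in Theorem 4.1 to normal forms.
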